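\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}

\title[Ends under a weighted Poincar\'e inequality]{A short proof of the finiteness of nonparabolic ends under a weighted Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lam's theorem that a complete manifold has finitely many nonparabolic ends if it satisfies a Poincar\'e inequality with weight $\rho$ and $\Ric\geq-\frac{n-1}{n-2}\rho+\tilde\eps$ outside a compact set. The ends are counted with geodesics of a conformal metric. The argument needs neither the growth condition on $\rho$ nor the completeness of the $\rho$-metric, and it is the same in every dimension $n\geq3$.
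\end{abstract}

\maketitle

\section*{Introduction}

Extending work of Witten--Yau, Cai--Galloway and X.~Wang on conformally compact manifolds, Li--Wang \cite{LW1} studied complete manifolds $(M^n,g)$, $n\geq3$, with $\lambda_1(M)>0$ and $\Ric\geq-\frac{n-1}{n-2}\lambda_1(M)$. They showed that such a manifold is a warped product as soon as it has two ends of infinite volume. In \cite{LW2} they replaced $\lambda_1(M)$ by a function $\rho\geq0$ satisfying the \emph{weighted Poincar\'e inequality}
\begin{equation}\label{wpi}
\int_M\rho\,\phi^2\leq\int_M|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
Their theorem on nonparabolic ends has two further hypotheses. The metric $\rho g$ must be complete, and the supremum $S(R)$ of $\sqrt\rho$ over the $\rho g$-ball of radius $R$ about a fixed point must satisfy
\begin{equation}\label{growth}
\liminf_{R\to\infty}e^{-\frac{n-3}{n-2}R}S(R)=0\quad(n\geq4),\qquad
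\liminf_{R\to\infty}\frac{S(R)}{R}=0\quad(n=3).
\end{equation}
Lam \cite{Lam} obtained a finiteness theorem when the curvature is controlled only near infinity.

\begin{thm}[Lam]
Let $(M^n,g)$, $n\geq3$, be complete and satisfy \eqref{wpi} with $\rho\geq0$. Suppose that $\rho g$ is complete, that \eqref{growth} holds, and that
\begin{equation}\label{ric}
\Ric\geq-\frac{n-1}{n-2}\,\rho+\tilde\eps\qquad\text{on }M\setminus K
\end{equation}
for a compact set $K$ and a constant $\tilde\eps>0$. Then the number of nonparabolic ends is finite. If $\liminf_{x\to\infty}\rho(x)>0$, so is the number of ends of infinite volume.
\end{thm}

Lam's proof bounds the dimension of a space of harmonic functions constructed by Li--Tam \cite{LT}. It uses the Cheng--Yau gradient estimate, the decay and level-set cutoff estimates of \cite{LW2}, a mean value inequality, unique continuation and Li's dimension lemma. We give a proof that uses none of these, and it yields more.

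\begin{theorem}\label{main}
Let $(M^n,g)$, $n\geq3$, be complete and satisfy \eqref{wpi} and \eqref{ric} with $\rho\geq0$. Then the number of nonparabolic ends is finite. If $\liminf_{x\to\infty}\rho(x)>0$, so is the number of ends of infinite volume.
\end{theorem}

Throughout, $\beta=\frac{n-1}{n-2}$. We choose a positive function $u$ so that the metric $u^{2\beta}g$ puts the infinity of every nonparabolic end at finite distance. If there were too many such ends, two of them would be joined by a minimizing geodesic that misses $K$. This geodesic would be arbitrarily long for $g$ and of bounded length for $u^{2\beta}g$, and the Bochner formula forbids that.

The use of geodesics of such conformal metrics is well established; see Shen--Ye \cite{SY} and Catino--Mari--Mastrolia--Roncoroni \cite{CMMR}. The closest earlier work is that of Hong--Wang \cite{HW}, who proved finiteness of ends under a spectral Ricci bound outside a compact set when the coefficient is less than $\frac4{n-1}$. That range never contains $\beta$. The shortcut by which we produce a geodesic missing $K$ appears in their paper, and Bi--Zhu \cite{BZ} also use lines outside a compact set to treat the case $\Ric\geq0$ near infinity, first settled by Cai \cite{Cai}. At the coefficient $\beta$, versions of Lemma~\ref{index} below were obtained from the second variation formula by Antonelli--Li--Sweeney \cite{ALS}, who apply it to rays of finite weighted length, and by Sun--Wang--Zhu \cite{SWZ}. For $n=3$, the two extra hypotheses in the splitting theorem of \cite{LW2} have been removed in \cite{MP,SWZ}. The ingredient that we believe to be new is Lemma~\ref{weight}, which chooses $u$ and turns nonparabolicity into a length bound.

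The last section gives a brief proof of the vanishing theorem that accompanies the finiteness theorem in \cite{Lam}.

\section*{Two lemmas}

Manifolds are connected and without boundary, and we may assume that $M$ is noncompact. Gradients, Laplacians, volumes and arclength refer to $g$. Fix an exhaustion of $M$ by smooth bounded domains $D_k$.

An end is an unbounded component $E$ of $M\setminus\Omega$, where $\Omega$ is a compact smooth domain. Having finitely many ends of a given kind means that their number is bounded independently of $\Omega$. We use the usual description of nonparabolicity \cite{LT,LW1}. For large $k$, let $f_k$ be the harmonic function on $E\cap D_k$ with boundary values $0$ on $\partial E$ and $1$ on $E\cap\partial D_k$. The $f_k$ decrease to a harmonic function $f$ with $0\leq f\leq1$ and $f=0$ on $\partial E$. The end is \emph{nonparabolic} exactly when $f\not\equiv0$.

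\begin{lem}\label{weight}
Assume \eqref{wpi} and \eqref{ric} with $\rho\geq0$. After enlarging $K$, there are a constant $\eps>0$ and a smooth function $u>0$ on $M$ with the following properties.
\begin{enumerate}
\item[(a)] $\Ric\geq\beta\,u^{-1}\Delta u+\eps$ on $M\setminus K$.
\item[(b)] For each nonparabolic end $E$ there is $L<\infty$ such that an unbounded set of points of $E$ can be joined to $K$ by curves with $\int u^\beta ds<L$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $K$ nonempty and $\rho$ smooth. Indeed, let $\lambda$ be the least eigenvalue of $\Ric$. Near a point $x\notin K$, the constant $\beta^{-1}(\frac34\tilde\eps-\lambda(x))_+$ is at most $\rho$ and satisfies \eqref{ric} with $\tilde\eps/2$ in place of $\tilde\eps$. Patch these constants with the constant $0$ near $K$ by a partition of unity, enlarge $K$, and halve $\tilde\eps$.

By \eqref{wpi} and \cite[Theorem~1]{FS}, the equation $\Delta U+\rho U=0$ has a smooth positive solution $U$ on $M$. Put $\eps=\tilde\eps/(\beta+1)$ and $P=-\Delta-\rho+\eps$, and fix a nonzero $\psi\in C_c^\infty(M)$ with $0\leq\psi\leq U$. By \eqref{wpi}, the first Dirichlet eigenvalue of $P$ on $D_k$ is at least $\eps$. Hence $P$ obeys the maximum principle on $D_k$, and we can solve
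\[
Pu_k=\eps\psi\ \text{ in }D_k,\qquad u_k=0\ \text{ on }\partial D_k .
\]
Since $PU=\eps U\geq\eps\psi$, we have $0\leq u_k\leq U$. Also $\eps\int u_k^2\leq\int u_kPu_k=\eps\int\psi u_k$, so $\|u_k\|_{2}\leq\|\psi\|_{2}$. A subsequence converges locally smoothly to a solution of $Pu=\eps\psi$, which is positive by the strong maximum principle. Thus
\[
\Delta u\leq(\eps-\rho)u,\qquad 0<u\leq U,\qquad u\in L^2(M).
\]
The first inequality and \eqref{ric} give (a).

Let $d$ be the distance to $K$ in the metric $u^{2\beta}g$, so that $|\nabla d|\leq u^\beta$ almost everywhere. If (b) fails for $E$, then $\phi=(1-d/R)_+$ has compact support in $\overline E$ for every $R>0$. Take the harmonic function $f\not\equiv0$ of $E$, and choose $c>0$ so small that $v=(f-cU)_+$ is not identically zero. Then $0\leq v\leq1$, $v$ vanishes near $\partial E$, and $u\leq U<1/c$ wherever $v>0$. Since $\Delta(f-cU)=c\rho U\geq0$, integration by parts gives
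\begin{align*}
\int_E|\nabla(\phi v)|^2&=\int_Ev^2|\nabla\phi|^2-\int_E\phi^2v\,\Delta(f-cU)\\
&\leq\frac1{R^2}\int_{\{v>0\}}u^{2\beta}\leq\frac{c^{2-2\beta}}{R^2}\int_Mu^2 .
\end{align*}
Let $R\to\infty$. By Fatou's lemma $\nabla v=0$ on $E$, so $v\equiv0$, a contradiction.
\end{proof}

The second lemma is Yau's refinement of the Bochner formula \cite{Yau}, applied to a distance function.

\begin{lem}\label{index}
Let $h>0$ be smooth, with $h^2g$ complete. Let $\sigma$ be a minimizing geodesic segment of $h^2g$, parametrized by $g$-arclength on an interval whose interior contains $[-T,T]$. Suppose that $h=u^\beta$ and $\Ric\geq\beta\,u^{-1}\Delta u+\eps$ near $\sigma([-T,T])$. Then $A=u^{\frac{n-3}{n-2}}\circ\sigma$ satisfies
\begin{equation}\label{ineq}
\eps\int_{-T}^T\Big(1-\frac{|t|}T\Big)^2A\,dt\leq\frac{n-1}{T^2}\int_{-T}^TA\,dt .
\end{equation}
\end{lem}

\begin{proof}
Let $d$ be the $h^2g$-distance from the initial point of $\sigma$. Interior points of a minimizing segment are not cut points, so $d$ is smooth near $\sigma([-T,T])$. There $|\nabla d|=h$, and $\nabla d=h\sigma'$ along $\sigma$. Primes denote derivatives along $\sigma$.

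In an orthonormal frame with $e_1=\sigma'$, differentiating $|\nabla d|=h$ gives $d_{1j}=h_j$. Hence
\[
|\nabla^2d|^2\geq h_1^2+2\sum_{j\geq2}h_j^2+\frac{(\Delta d-h_1)^2}{n-1}
\geq\frac n{n-1}|\nabla h|^2+\frac{(\Delta d)^2-2h'\Delta d}{n-1}.
\]
Because $h=u^\beta$ and $\beta-1=\frac{\beta}{n-1}$, we also have
\[
\tfrac12\Delta h^2-\frac n{n-1}|\nabla h|^2=\beta h^2\,\frac{\Delta u}u\leq h^2\big(\Ric(e_1,e_1)-\eps\big).
\]
Inserting both into the Bochner formula $\frac12\Delta h^2=|\nabla^2d|^2+h(\Delta d)'+h^2\Ric(e_1,e_1)$ yields
\[
h(\Delta d)'+\frac{(\Delta d)^2-2h'\Delta d}{n-1}\leq-\eps h^2 .
\]
Set $z=h^{-\frac2{n-1}}\Delta d$ and divide by $h^{\frac{n+1}{n-1}}$. As $A=h^{\frac{n-3}{n-1}}$, the result is
\[
z'+\frac{z^2}{(n-1)A}\leq-\eps A .
\]
Multiply by $\phi^2$, where $\phi=1-|t|/T$, and integrate over $[-T,T]$:
\[
\eps\int A\phi^2\leq\int\Big(2z\phi\phi'-\frac{z^2\phi^2}{(n-1)A}\Big)\leq(n-1)\int A\,(\phi')^2 .\qedhere
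\]
\end{proof}

\section*{Finiteness of the number of ends}

Take $K$, $\eps$ and $u$ from Lemma~\ref{weight}. We call $\int u^\beta ds$ the \emph{weighted length} of a curve, and write $X_s$ for the closed $s$-neighborhood of a set $X$ in the metric $g$. Let $a$ and $b$ be the minimum and maximum of $u^\beta$ on $K_2$. Cover $K_1$ by finitely many open $g$-balls of radius $a/b$ centered in $K_1$, and let $N$ be their number. These balls lie in $K_2$, so two points of the same ball are joined in $K_2$ by a curve of weighted length less than $2a$.

\begin{proof}[Proof of Theorem~\ref{main}]
We show that there are at most $N$ nonparabolic ends with respect to any $\Omega$. Suppose that $E_0,\dots,E_N$ are distinct nonparabolic ends. Take one $L$ that serves for all of them in Lemma~\ref{weight}(b), and let $m>0$ be the minimum of $u^{\frac{n-3}{n-2}}$ on $\Omega_1$. Fix $T\geq2$ so large that
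\begin{equation}\label{T}
\frac{\eps m}2>\frac{n-1}{T^2}\,(2T+2L).
\end{equation}
Choose points $x_i\in E_i\setminus(\Omega_T\cup K_2)$ and curves from $K$ to $x_i$ of weighted length less than $L$. Let $h>0$ be a smooth function that equals $u^\beta$ near these curves and near $\Omega_T\cup K_2$, and equals $1$ outside a compact set. Then $h^2g$ is complete. Denote its distance by $\hat d$, and put $r_i=\hat d(x_i,K)<L$.

On an $h^2g$-shortest curve from $K$ to $x_i$, let $y_i$ be the point at $g$-arclength $1$ from the start. The arc up to $y_i$ lies in $K_1$, so $\hat d(x_i,y_i)\leq r_i-a$. Two of the $N+1$ points, say $y_i$ and $y_j$, lie in the same ball of our cover. Therefore
\[
\hat d(x_i,x_j)<(r_i-a)+2a+(r_j-a)=r_i+r_j<2L .
\]
Let $\sigma$ be an $h^2g$-minimizing geodesic from $x_i$ to $x_j$. It misses $K$, because a curve from $x_i$ to $x_j$ through $K$ has $h^2g$-length at least $r_i+r_j$. It meets $\Omega$, because $x_i$ and $x_j$ lie in different ends.

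Parametrize $\sigma$ by $g$-arclength with $\sigma(0)\in\Omega$. Its endpoints lie outside $\Omega_T$, so $[-T,T]$ is interior to its domain, and $\sigma([-T,T])\subset\Omega_T\setminus K$. Thus Lemma~\ref{index} applies. On $[-1,1]$ we have $A\geq m$ and $1-|t|/T\geq\frac12$, so the left side of \eqref{ineq} is at least $\eps m/2$. On the other hand $A\leq1+u^\beta$, so $\int_{-T}^TA\leq2T+2L$. This contradicts \eqref{T} and proves the first assertion.

For the second, let $E$ be a parabolic end, so that $f_k\to0$. Fix a smooth function $\eta$ on $\overline E$ that vanishes near $\partial E$ and equals $1$ outside a compact set. The energies of the $f_k$ are bounded, by the Dirichlet principle. Hence so are those of the functions $\eta(1-f_k)$, extended by zero to $M$. Now \eqref{wpi} and Fatou's lemma give $\int_E\rho\,\eta^2<\infty$. If $\liminf_{x\to\infty}\rho(x)>0$, it follows that $E$ has finite volume. So every end of infinite volume is nonparabolic, and there are at most $N$ of them.
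\end{proof}

\begin{rem}
The constant $\tilde\eps$ is spent twice. One part makes $u$ square integrable, which is what replaces \eqref{growth} and the completeness of $\rho g$. The rest supplies the left side of \eqref{ineq}. In particular, the argument says nothing about the case $\tilde\eps=0$ studied in \cite{LW2}.
\end{rem}

\section*{Vanishing of $L^2$ harmonic forms}

The other theorem of \cite{Lam} concerns the space $H^1(L^2(M))$ of $L^2$ harmonic $1$-forms. It assumes $\rho=O(r^{2-\alpha})$ for some $0<\alpha<2$, where $r$ is the distance to a fixed point. The proof below is a shortened form of Lam's and allows $\alpha=0$. We claim no novelty for the statement; see \cite{DS,V} for later developments.

\begin{theorem}
Let $M^n$ be complete and satisfy \eqref{wpi} with $0\leq\rho=O(r^2)$. If $\Ric\geq-\frac n{n-1}\rho+\eps$ for some $\eps>0$, then $H^1(L^2(M))=0$.
\end{theorem}

\begin{proof}
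Let $\omega\in H^1(L^2(M))$, $h=|\omega|$ and $q=\frac n{n-1}$. An $L^2$ harmonic form on a complete manifold is closed and coclosed, so $\omega$ is locally the differential of a harmonic function. The Hessian estimate in the proof of Lemma~\ref{index} then gives $|\nabla\omega|^2\geq q|\nabla h|^2$ almost everywhere, and the Bochner formula gives
\[
\tfrac12\Delta h^2\geq q|\nabla h|^2+(\eps-q\rho)h^2 .
\]
Multiply by $\phi^2$, where $\phi=\min\{1,(2-r/R)_+\}$, and integrate. Writing $X=\int\phi h\langle\nabla\phi,\nabla h\rangle$, we get
\begin{equation}\label{van}
\eps\int\phi^2h^2+q\int\phi^2|\nabla h|^2\leq q\int\rho\,\phi^2h^2-2X .
\end{equation}
Since $2|X|\leq\int\phi^2|\nabla h|^2+R^{-2}\int h^2$ and $q>1$, this shows that $\int\phi^2|\nabla h|^2=O(R^2)$. By the Cauchy--Schwarz inequality, $X^2\leq C\int_{\{r\geq R\}}h^2\to0$ as $R\to\infty$. Applying \eqref{wpi} to $\phi h$ on the right side of \eqref{van} now gives
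\[
\eps\int\phi^2h^2\leq2(q-1)X+qR^{-2}\int h^2\longrightarrow0 .
\]
Hence $\omega=0$.
\end{proof}

\end{document}
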